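\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\mP}{\mathcal P}
\newcommand{\mN}{\mathcal N}
\newcommand{\OT}{\mathrm{OT}_\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\te}{\tilde\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newlist{thmenum}{enumerate}{1}
\setlist[thmenum]{label=(\alph*)}
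\numberwithin{equation}{section}

\title{A short proof of convergence for the Sinkhorn gradient flow between Gaussian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Hardion and Lacombe on the well-posedness and long-time behavior of the Wasserstein gradient flow of the Sinkhorn divergence between Gaussian distributions. The flow is driven by two entropic maps, each solving a Riccati equation. Subtracting these equations shows that it is a preconditioned gradient flow of the squared Frobenius distance between covariances. The resulting argument needs no commutation assumption. The flow reaches its target if and only if the kernel of the source covariance meets the range of the target covariance trivially. The divergence then decays exponentially if the two ranks agree, and exactly like $t^{-2}$ otherwise.
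\end{abstract}

\section{Introduction}

Fix $\varepsilon>0$. For probability measures $\mu,\nu\in\mP_2(\bR^d)$ with finite second moments, and with $\Pi(\mu,\nu)$ the set of their couplings, the entropic transport cost and the Sinkhorn divergence are
\begin{align*}
\OT(\mu,\nu)&\coloneqq\min_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|^2\,\dd\pi+\varepsilon\KL(\pi|\mu\otimes\nu),\\
S_\varepsilon(\mu,\nu)&\coloneqq\OT(\mu,\nu)-\tfrac12\OT(\mu,\mu)-\tfrac12\OT(\nu,\nu).
\end{align*}
Let $f_{\mu,\nu}$ be the first Schr\"odinger potential of the pair $(\mu,\nu)$, and let $f_\mu\coloneqq f_{\mu,\mu}$. Steepest descent of $S_\varepsilon(\cdot,\mu_\star)$ in the Wasserstein geometry is formally described by
\begin{equation}\label{eq:SWGF}
\dot\mu_t=\dive(\mu_t\,\xi_{\mu_t}),\qquad \xi_\mu\coloneqq\nabla(f_{\mu,\mu_\star}-f_\mu).\tag{SWGF}
\end{equation}
Carlier, Chizat and Laborde \cite[\S4.2]{CCL} asked whether this evolution approaches $\mu_\star$. For Gaussian data, Hardion and Lacombe obtained the following answer.

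\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{thm:HL}
Let $\mu_0=\mN(m_0,\Sigma_0)$ and $\mu_\star=\mN(m_\star,\Sigma_\star)$, with possibly singular covariances. Exactly one curve of Gaussian measures starts at $\mu_0$ and solves \eqref{eq:SWGF}. This curve is a Wasserstein gradient flow of $S_\varepsilon(\cdot,\mu_\star)$ on $\mP_2(\bR^d)$ in the sense of \cite{AGS}. As $t\to+\infty$, with limits taken in $W_2$:
\begin{thmenum}
\item If $\Sigma_0$ is invertible, then $\mu_t\to\mu_\star$.
\item If $\Sigma_0$ is singular and $\Sigma_\star$ is invertible, then $\mu_t$ has a limit, and this limit is not $\mu_\star$.
\item If $\Sigma_0$ and $\Sigma_\star$ commute, then $\mu_t\to\mu_\star$ exactly when $\ran\Sigma_\star\subseteq\ran\Sigma_0$. The decay of $S_\varepsilon(\mu_t,\mu_\star)$ is exponential when the two ranges are equal, and only sublinear when the inclusion is strict.
\end{thmenum}
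\end{theorem}

In \cite{HL}, item (c) is phrased with supports and proved after centering the measures, so that the supports are the ranges written above. The ``only if'' part needs this reading, since the flow carries any Dirac mass to any other one.

We prove Theorem~\ref{thm:HL} through a sharper statement, which treats its three cases together. It summarizes Theorem~\ref{thm:wp}, Theorem~\ref{thm:limit} and Proposition~\ref{prop:rates}.

\begin{theorem}\label{thm:main}
The assertions of Theorem~\ref{thm:HL} on existence, uniqueness and the gradient flow property hold, and $\mu_t$ always converges in $W_2$. Its limit is $\mu_\star$ if and only if
\begin{equation}\label{eq:crit}
\ker\Sigma_0\cap\ran\Sigma_\star=\{0\}.
\end{equation}
Under \eqref{eq:crit}, there are constants $c,C>0$ such that, for all $t\ge1$,
\begin{align*}
0\le S_\varepsilon(\mu_t,\mu_\star)&\le Ce^{-ct}&&\text{if }\rank\Sigma_0=\rank\Sigma_\star,\\
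ct^{-2}\le S_\varepsilon(\mu_t,\mu_\star)&\le Ct^{-2}&&\text{if }\rank\Sigma_0>\rank\Sigma_\star.
\end{align*}
\end{theorem}

Theorem~\ref{thm:HL} follows at once. Condition \eqref{eq:crit} holds in case (a) and fails in case (b). In case (c), $\ker\Sigma_0$ and $\ran\Sigma_\star$ are spanned by subsets of one orthonormal basis. They therefore meet trivially if and only if they are orthogonal, that is, if and only if $\ran\Sigma_\star\subseteq\ran\Sigma_0$.

\paragraph{Outline and Contributions.}
Section~\ref{sec:background} verifies the form of the Gaussian potentials, directly for singular covariances. Section~\ref{sec:wp} builds the flow from an ODE and identifies it as a gradient flow by a coupling argument. The main point is Lemma~\ref{lem:lyap} in Section~\ref{sec:cv}: the polynomial $\|\Sigma_\star-\Sigma_t\|^2$ decreases along the flow, at a rate comparable to the squared speed. A one-variable inequality for this polynomial then gives both the existence of a limit and the upper bounds on the rates.

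The proof in \cite{HL} uses the closed form of $S_\varepsilon$ and its convexity in the covariance, convexity along generalized geodesics, the existence theory and minimal selection principle of \cite{AGS}, \L ojasiewicz's theorem for analytic functions, a classification of critical points, and a separate study of the eigenvalues in the commuting case. None of these is used here. We rely on linear algebra, the Cauchy--Lipschitz theorem, and the standard facts recalled in Section~\ref{sec:background}.

\subsection{Related work}

\paragraph{The Sinkhorn flow.}
The flow appears numerically in \cite{Feydy} and is shown to be well posed on compact domains in \cite{CCL}. The closest work is \cite{HL}, from which we keep two ideas: factoring the covariance, and excluding wrong limits by the growth of a log-determinant. That paper bounds the divergence by $O(t^{-1})$ in the sublinear regime of the commuting case, and observes a faster power numerically. It also gives explicit constants and a uniqueness result in a class of log-concave measures. These are not part of Theorem~\ref{thm:HL}, and we do not revisit them. More recently, Feng \cite{Feng} bounded the long-time error for compactly supported data, and Kim et al.\ \cite{Kim} proved Gaussian convergence for a related flow with small regularization. We know of no other proof of Theorem~\ref{thm:HL}.

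\paragraph{Entropic optimal transport.}
The Gaussian potentials and their Riccati equation are known \cite{Janati,dBL,Mallasto}, and \cite{HL} extends the formulas to singular covariances by approximation. The coupling used in Lemma~\ref{lem:subgrad} is the \emph{shadow} of Eckstein and Nutz \cite{EN}.

\paragraph{Matrix flows.}
The equation $\dot X=(\Sigma_\star-XX^T)X$ is a form of Oja's flow, whose convergence theory is classical \cite{Oja,YHM}. Lemma~\ref{lem:lyap} says that the Sinkhorn flow is a preconditioned version of it. Uniform bounds on a preconditioner are also used for linear networks in \cite{ZP}. Deducing finite length from a gradient inequality is \L ojasiewicz's method \cite{Loj}. Inequalities like that of Lemma~\ref{lem:loj} are known for squared norms of moment maps \cite{Fisher}; we prove the case we need by hand.

\subsection{Notations and setting}
We write $\mathbb S^d_+$ for the positive semidefinite matrices and $\preceq$ for the associated order. Matrices carry the Frobenius inner product and norm, and $\|\cdot\|_{\mathrm{op}}$ is the operator norm. We set $\te\coloneqq\varepsilon/4$, $r\coloneqq\rank\Sigma_0$ and $k\coloneqq\rank\Sigma_\star$. If $r$ or $k$ is zero, empty matrices have trace $0$ and determinant $1$. Positive constants $c,C$ may change from line to line and never depend on time.

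\section{Background and preliminary results}\label{sec:background}

\subsection{Wasserstein gradient flows}
A solution of \eqref{eq:SWGF} is a weakly continuous curve that satisfies it in the sense of distributions. A field $\xi\in L^2_\mu$ is a subgradient of a functional $F$ at $\mu$ if, for each $\rho\in\mP_2(\bR^d)$, some $W_2$-optimal plan $\eta\in\Pi(\mu,\rho)$ satisfies
\[
F(\rho)-F(\mu)\ge\int\langle\xi(x),y-x\rangle\,\dd\eta+o(W_2(\mu,\rho)).
\]
A locally Lipschitz curve in $(\mP_2(\bR^d),W_2)$ is a gradient flow of $F$ if it solves $\dot\mu_t+\dive(\mu_tv_t)=0$ where, for almost every $t$, the field $-v_t$ is a subgradient of $F$ at $\mu_t$ and lies in the $L^2_{\mu_t}$-closure of the gradients of test functions \cite[\S11.1]{AGS}.

\subsection{Entropic transport between Gaussian measures}
Schr\"odinger potentials for $(\mu,\nu)$ are functions $f\in L^1_\mu$ and $g\in L^1_\nu$ such that $e^{(f(x)+g(y)-\|x-y\|^2)/\varepsilon}\,\dd\mu(x)\dd\nu(y)$ belongs to $\Pi(\mu,\nu)$. They are unique almost everywhere, up to additive constants \cite[\S4]{Nutz}. As usual, $f$ is extended to $\bR^d$ by requiring this exponential to have $\nu$-integral $1$ for every $x$. We use two properties of $\KL$ between probability measures. It is non-negative, and it does not increase when the same Markov kernel is applied to both arguments (the data processing inequality, \cite[Lemma 4.1]{EN}).

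For $\Sigma,\Gamma\in\mathbb S^d_+$, define
\[
A_\Sigma^\Gamma\coloneqq\Gamma^{\frac12}J(\Gamma^{\frac12}\Sigma\Gamma^{\frac12})\Gamma^{\frac12},\qquad J(s)\coloneqq\frac1{\sqrt{s+\te^2}+\te}.
\]
For $s\ge0$ we have $0<J(s)\le1/(2\te)$ and $sJ(s)^2+2\te J(s)=1$. Hence $A=A_\Sigma^\Gamma$ satisfies
\begin{equation}\label{eq:riccati}
0\preceq A\preceq\frac{\Gamma}{2\te},\qquad\ran A=\ran\Gamma,\qquad A\Sigma A+2\te A=\Gamma.
\end{equation}

\begin{proposition}\label{prop:pot}
Let $\mu=\mN(m,\Sigma)$, $\nu=\mN(n,\Gamma)$ and $A=A_\Sigma^\Gamma$. The plan $\dd\mu(x)\dd K_x(y)$, where $K_x\coloneqq\mN(n+A(x-m),2\te A)$, is optimal for $\OT(\mu,\nu)$. Up to a constant,
\[
f_{\mu,\nu}(x)=\|x-n\|^2-\langle x-m,A(x-m)\rangle.
\]
Moreover, $\OT(\rho,\nu)-\OT(\mu,\nu)\ge\int f_{\mu,\nu}\,\dd(\rho-\mu)$ for every $\rho\in\mP_2(\bR^d)$.
\end{proposition}

\begin{proof}
By the Riccati equation in \eqref{eq:riccati}, the plan has second marginal $\nu$. The Gaussians $K_m$ and $\nu$ have the same support, so $K_m=e^{g_0/\varepsilon}\nu$ for a quadratic polynomial $g_0$. Also, $K_x$ is an exponential tilt of $K_m$:
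\[
\frac{\dd K_x}{\dd K_m}(y)=\exp\Big(\tfrac1\varepsilon\big(2\langle x-m,y-n\rangle-\langle x-m,A(x-m)\rangle\big)\Big).
\]
Let $f$ be the function in the statement, and set $g(y)\coloneqq g_0(y)+\|y-n\|^2+2\langle n-m,y-n\rangle$. Expanding the squares gives
\[
\dd K_x(y)=e^{(f(x)+g(y)-\|x-y\|^2)/\varepsilon}\,\dd\nu(y)\qquad\text{for every }x\in\bR^d,
\]
which identifies the potentials. Consequently, every $\pi\in\Pi(\rho,\nu)$ satisfies
\[
\int\|x-y\|^2\,\dd\pi+\varepsilon\KL(\pi|\rho\otimes\nu)=\int f\,\dd\rho+\int g\,\dd\nu+\varepsilon\KL\big(\pi\,\big|\,\dd\rho(x)\dd K_x(y)\big).
\]
The last term is non-negative, and it vanishes when $\rho=\mu$ and $\pi$ is the stated plan. This proves the remaining claims.
\end{proof}

The flow involves the matrices
\[
A_\Sigma\coloneqq A_\Sigma^{\Sigma_\star},\qquad B_\Sigma\coloneqq A_\Sigma^\Sigma=\Sigma J(\Sigma^2),\qquad H_\Sigma\coloneqq A_\Sigma-B_\Sigma.
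\]
They are smooth functions of $\Sigma$ near $\mathbb S^d_+$, because $J$ is analytic on $(-\te^2,+\infty)$. They are bounded on $\mathbb S^d_+$, by \eqref{eq:riccati} and $0\preceq B_\Sigma\preceq\id$. For $\mu=\mN(m,\Sigma)$, Proposition~\ref{prop:pot} yields
\begin{equation}\label{eq:xi}
\xi_\mu(x)=2(m-m_\star)-2H_\Sigma(x-m).
\end{equation}

\section{Well-posedness of the flow}\label{sec:wp}

Choose $X_0\in\bR^{d\times r}$ with $X_0X_0^T=\Sigma_0$, and consider the system
\begin{equation}\label{eq:ode}
\dot m_t=-2(m_t-m_\star),\qquad\dot X_t=2H_{\Sigma_t}X_t,\qquad\Sigma_t\coloneqq X_tX_t^T.
\end{equation}

\begin{theorem}\label{thm:wp}
System \eqref{eq:ode} has a unique global solution, and $\rank X_t=r$ for all $t$. Moreover:
\begin{thmenum}
\item $\mu_t\coloneqq\mN(m_t,\Sigma_t)$ is the only Gaussian solution of \eqref{eq:SWGF} starting at $\mu_0$.
\item It is a Wasserstein gradient flow of $S_\varepsilon(\cdot,\mu_\star)$ on $\mP_2(\bR^d)$.
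\item $\frac{\dd}{\dd t}S_\varepsilon(\mu_t,\mu_\star)=-\|\dot m_t\|^2-\|\dot X_t\|^2$.
\end{thmenum}
\end{theorem}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of the first assertion and of (a)]
The right-hand side of \eqref{eq:ode} is smooth and has at most linear growth, so there is a unique global solution. Since $X_t$ solves a linear equation with coefficient $2H_{\Sigma_t}$, it equals $X_0$ multiplied on the left by an invertible matrix. Its rank is therefore $r$.

Let $z\sim\mN(0,\id_r)$. The random point $x_t\coloneqq m_t+X_tz$ has law $\mu_t$, and $\dot x_t=-\xi_{\mu_t}(x_t)$ by \eqref{eq:xi}. Differentiating $\bE\varphi(x_t)$ for test functions $\varphi$ gives \eqref{eq:SWGF}.

Conversely, take any Gaussian solution. Weak continuity makes its mean and covariance continuous. By \eqref{eq:xi} and a cutoff, we may then test the equation against polynomials of degree at most two. This gives $\dot m=-2(m-m_\star)$ and $\dot\Sigma=2(H_\Sigma\Sigma+\Sigma H_\Sigma)$. The right-hand sides are locally Lipschitz, so the solution is unique.
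\end{proof}

\subsection{The gradient flow property}

Items (b) and (c) both come from the next inequality, which holds for all couplings, optimal or not.

\begin{lemma}\label{lem:subgrad}
Let $\kappa\coloneqq1+\|\Sigma_\star\|_{\mathrm{op}}/(2\te)$. If $\mu$ is Gaussian, $\rho\in\mP_2(\bR^d)$ and $(x,y)$ has law $\eta\in\Pi(\mu,\rho)$, then
\[
S_\varepsilon(\rho,\mu_\star)-S_\varepsilon(\mu,\mu_\star)\ge\bE\langle\xi_\mu(x),y-x\rangle-\kappa\,\bE\|y-x\|^2.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mN(m,\Sigma)$ and $h\coloneqq y-x$. As $f_{\mu,\mu_\star}$ is quadratic, Proposition~\ref{prop:pot} gives
\begin{equation}\label{eq:cross}
\OT(\rho,\mu_\star)-\OT(\mu,\mu_\star)\ge\bE\langle\nabla f_{\mu,\mu_\star}(x),h\rangle+\bE\langle h,(\id-A_\Sigma)h\rangle.
\end{equation}

Now let $(x,x')$ follow the optimal plan for $\OT(\mu,\mu)$ from Proposition~\ref{prop:pot}. This plan is symmetric, being Gaussian with symmetric cross-covariance $B_\Sigma\Sigma$, and $\nabla f_\mu(x)=2\bE[x-x'\,|\,x]$. Given $(x,x')$, draw $y\sim\eta(\cdot|x)$ and $y'\sim\eta(\cdot|x')$ independently, and set $h'\coloneqq y'-x'$. The law of $(y,y')$ belongs to $\Pi(\rho,\rho)$, and the kernel just described sends $\mu\otimes\mu$ to $\rho\otimes\rho$. By data processing, the entropy term does not increase, so
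\begin{align}
\OT(\rho,\rho)-\OT(\mu,\mu)&\le\bE\|y-y'\|^2-\bE\|x-x'\|^2\notag\\
&=4\bE\langle x-x',h\rangle+\bE\|h-h'\|^2\notag\\
&\le2\bE\langle\nabla f_\mu(x),h\rangle+4\bE\|h\|^2.\label{eq:self}
\end{align}
The equality uses symmetry, and the last line uses that $h$ and $x'$ are independent given $x$. Subtract half of \eqref{eq:self} from \eqref{eq:cross}, and bound $A_\Sigma$ by \eqref{eq:riccati}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp} (b) and (c)]
Applied to optimal plans, Lemma~\ref{lem:subgrad} shows that $\xi_{\mu_t}$ is a subgradient at $\mu_t$. It is the gradient of a quadratic polynomial, hence an $L^2_{\mu_t}$-limit of gradients of test functions. The coupling $(x_s,x_t)$ gives
\begin{equation}\label{eq:W2}
W_2^2(\mu_s,\mu_t)\le\|m_s-m_t\|^2+\|X_s-X_t\|^2,
\end{equation}
so the curve is locally Lipschitz. This proves (b).

For $\theta=(m,X)$, let $E(\theta)\coloneqq S_\varepsilon(\mN(m,XX^T),\mu_\star)$ and $V(\theta)\coloneqq(2(m-m_\star),-2H_{XX^T}X)$. Lemma~\ref{lem:subgrad}, for the coupling $(m+Xz,m'+X'z)$, reads
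\[
E(\theta')-E(\theta)\ge\langle V(\theta),\theta'-\theta\rangle-\kappa\|\theta'-\theta\|^2.
\]
Exchanging $\theta$ and $\theta'$ gives a matching upper bound. Since $V$ is continuous, $E$ is $C^1$ with gradient $V$. System \eqref{eq:ode} is $\dot\theta=-V(\theta)$, whence (c).
\end{proof}

\section{Long-time behavior}\label{sec:cv}

The mean is $m_t=m_\star+e^{-2t}(m_0-m_\star)$, so only $X_t$ remains to be studied. We often drop the time index and write $A,B,H$ for $A_{\Sigma_t},B_{\Sigma_t},H_{\Sigma_t}$. We also set
\[
D\coloneqq\Sigma_\star-\Sigma,\qquad L\coloneqq\|D\|^2,\qquad M\coloneqq X^TX.
\]
The $r\times r$ matrix $M$ is invertible, and its eigenvalues are the non-zero eigenvalues of $\Sigma$.

\subsection{Convergence and identification of the limit}

\begin{theorem}\label{thm:limit}
As $t\to+\infty$:
\begin{thmenum}
\item $X_t$ has a limit $X_\infty$, and $L_t-L_\infty=O(t^{-2})$. In particular, by \eqref{eq:W2}, $\mu_t$ converges in $W_2$ to $\mN(m_\star,\Sigma_\infty)$, where $\Sigma_\infty\coloneqq X_\infty X_\infty^T$.
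\item $\Sigma_\infty=\Sigma_\star$ if and only if \eqref{eq:crit} holds.
\end{thmenum}
\end{theorem}

The proof rests on two lemmas. The first replaces the Sinkhorn divergence by the polynomial $L$.

\begin{lemma}\label{lem:lyap}
The curve $(X_t)_t$ is bounded, and
\begin{equation}\label{eq:lyap}
\varepsilon\|\dot X\|^2\le-\dot L\le C\|\dot X\|^2,\qquad\|DX\|\le C\|\dot X\|.
\end{equation}
\end{lemma}

\begin{proof}
Subtract the Riccati equations $A\Sigma A+2\te A=\Sigma_\star$ and $B\Sigma B+2\te B=\Sigma$ to get
\begin{equation}\label{eq:key}
D=H\Sigma A+B\Sigma H+2\te H.
\end{equation}
Multiplying on the right by $2X$ and using $\dot X=2HX$, we find
\begin{equation}\label{eq:oja}
\boxed{\,2DX=\dot X\,(X^TAX)+(B\Sigma)\,\dot X+2\te\,\dot X.\,}
\end{equation}
Both $X^TAX$ and $B\Sigma=\Sigma^2J(\Sigma^2)$ are positive semidefinite. Therefore
\[
-\dot L=4\langle DX,\dot X\rangle\ge4\te\|\dot X\|^2=\varepsilon\|\dot X\|^2.
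\]
Thus $L$ is non-increasing and $X$ is bounded. Now \eqref{eq:oja} gives $\|DX\|\le C\|\dot X\|$, and the upper bound on $-\dot L$ follows by Cauchy--Schwarz.
\end{proof}

The second lemma is a gradient inequality for $L$. It does not involve the flow.

\begin{lemma}\label{lem:loj}
There is a finite set $\mathcal C\subset\bR$ with the following property. For every $R>0$ there is $C>0$ such that, whenever $\Sigma=XX^T\preceq R\,\id$,
\[
\dist(L,\mathcal C)\le C\|DX\|^{4/3}.
\]
If moreover $\Sigma$ has no eigenvalue in $(0,1/R)$, the exponent $4/3$ can be replaced by $2$.
\end{lemma}

\begin{proof}
Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $\Sigma$ and $\Sigma_\star$, with eigenvalues $(\lambda_i)$ and $(\lambda_j^\star)$. The weights $w_{ij}\coloneqq\langle u_i,v_j\rangle^2$ satisfy $\sum_jw_{ij}=1$. Let $\ell(\lambda)$ be a point of $\Lambda\coloneqq\{0,\lambda_1^\star,\dots,\lambda_d^\star\}$ nearest to $\lambda$, and put
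\[
p(\lambda,\lambda^\star)\coloneqq\lambda^2-2\lambda\lambda^\star+\ell(\lambda)^2,\qquad q(\lambda,\lambda^\star)\coloneqq\lambda(\lambda-\lambda^\star)^2.
\]
Expanding $L=\|\Sigma_\star-\Sigma\|^2$ and $\|DX\|^2=\sum_i\lambda_i\|(\Sigma_\star-\lambda_i\id)u_i\|^2$ gives
\[
L-\Big(\|\Sigma_\star\|^2-\sum_i\ell(\lambda_i)^2\Big)=\sum_{i,j}w_{ij}\,p(\lambda_i,\lambda_j^\star),\qquad
\|DX\|^2=\sum_{i,j}w_{ij}\,q(\lambda_i,\lambda_j^\star).
\]
The term in parentheses lies in the finite set $\mathcal C\coloneqq\{\|\Sigma_\star\|^2-\sum_{i=1}^d\ell_i^2:\ell_i\in\Lambda\}$.

Fix $\lambda^\star\in\Lambda$. As functions of $\lambda\in[0,R]$, both $p$ and $q$ are bounded, and $q$ is bounded away from zero outside any neighborhood of $\{0,\lambda^\star\}$. Near these points:
\begin{itemize}[nosep]
\item if $\lambda^\star>0$ and $\lambda$ is near $\lambda^\star$, then $p=(\lambda-\lambda^\star)^2=O(q)$;
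\item if $\lambda^\star>0$ and $\lambda$ is near $0$, then $p=\lambda(\lambda-2\lambda^\star)=O(q)$;
\item if $\lambda^\star=0$ and $\lambda$ is near $0$, then $p=\lambda^2=q^{2/3}$.
\end{itemize}
Hence $|p|\le Cq^{2/3}$ on $[0,R]$, and $|p|\le Cq$ on $\{0\}\cup[1/R,R]$. Since $w_{ij}\le1$, each term $w_{ij}|p|$ is at most $C(w_{ij}q)^{2/3}\le C\|DX\|^{4/3}$. Under the additional assumption, it is at most $Cw_{ij}q\le C\|DX\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} (a)]
By \eqref{eq:lyap}, $L_t$ decreases to a limit $L_\infty$, and
\[
\varepsilon\int_t^\infty\|\dot X_s\|^2\,\dd s\le\Delta_t\coloneqq L_t-L_\infty.
\]
In particular $\liminf\|\dot X_t\|=0$. The two lemmas give $\dist(L_t,\mathcal C)\le C\|\dot X_t\|^{4/3}$, so $L_\infty\in\mathcal C$. As $\mathcal C$ is finite, $\dist(L_t,\mathcal C)=\Delta_t$ for large $t$, and then
\[
\dot\Delta_t\le-\varepsilon\|\dot X_t\|^2\le-c\,\Delta_t^{3/2}.
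\]
Integration yields $\Delta_t=O(t^{-2})$. By Cauchy--Schwarz,
\[
\int_t^{2t}\|\dot X_s\|\,\dd s\le(t\Delta_t/\varepsilon)^{1/2}=O(t^{-1/2}).
\]
Summing over $t=1,2,4,\dots$ shows that the curve has finite length, so it converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} (b)]
The limit of \eqref{eq:ode} is an equilibrium, so $H_\infty\Sigma_\infty=\Sigma_\infty H_\infty=0$. Then \eqref{eq:key} reduces to $D_\infty=2\te H_\infty$. It follows that $D_\infty\Sigma_\infty=0$, so $D_\infty^3=D_\infty\Sigma_\star D_\infty\succeq0$ and thus $D_\infty\succeq0$. Therefore
\begin{equation}\label{eq:trace}
\Tr H_\infty>0\quad\text{unless}\quad\Sigma_\infty=\Sigma_\star.
\end{equation}

Let the columns of $U\in\bR^{d\times k}$ be an orthonormal basis of $\ran\Sigma_\star$, and let $Y\coloneqq U^TX$. Condition \eqref{eq:crit} says that $X_0^TU$ is injective, that is, $\rank Y_0=k$. Since $\ran A=\ran\Sigma_\star$ and $\Sigma X=XM$, we have
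\[
U^TA=\hat AU^T,\qquad BX=X\hat B,\qquad\text{where}\quad\hat A\coloneqq U^TAU,\quad\hat B\coloneqq MJ(M^2)\succeq0.
\]
Moreover $\Tr\hat A=\Tr A$ and $\Tr\hat B=\Tr B$. The equation for $X$ gives
\[
\dot Y=2\hat AY-2Y\hat B.
\]
Thus $Y_t=\Phi_tY_0\Psi_t$, where $\Phi_t$ and $\Psi_t$ are the invertible solutions of $\dot\Phi=2\hat A\Phi$ and $\dot\Psi=-2\Psi\hat B$ starting at the identity. So $Y_t$ has constant rank.

If this rank is less than $k$, then $U^T\Sigma_tU=Y_tY_t^T$ is singular for all $t$. It cannot converge to the invertible matrix $U^T\Sigma_\star U$, so $\Sigma_\infty\ne\Sigma_\star$.

If the rank is $k$, then $Q\coloneqq Y^T(YY^T)^{-1}Y$ is an orthogonal projection, and
\[
\frac{\dd}{\dd t}\log\det(YY^T)=4\Tr\hat A-4\Tr(Q\hat B)\ge4\Tr H.
\]
Since $Y$ is bounded, $\Tr H$ cannot have a positive limit. By \eqref{eq:trace}, $\Sigma_\infty=\Sigma_\star$.
\end{proof}

\subsection{Rates of convergence}

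Condition \eqref{eq:crit} forces $r\ge k$, which leaves two cases.

\begin{proposition}\label{prop:rates}
Assume \eqref{eq:crit}, and let $t\ge1$.
\begin{thmenum}
\item If $r=k$, then $0\le S_\varepsilon(\mu_t,\mu_\star)\le Ce^{-ct}$.
\item If $r>k$, then $ct^{-2}\le S_\varepsilon(\mu_t,\mu_\star)\le Ct^{-2}$.
\end{thmenum}
\end{proposition}

\begin{proof}
We have $L_\infty=0$, and $S_\varepsilon(\mu_t,\mu_\star)\to S_\varepsilon(\mu_\star,\mu_\star)=0$ by continuity of $E$. Integrating Theorem~\ref{thm:wp} (c) and \eqref{eq:lyap} over $[t,+\infty)$ gives
\[
S_\varepsilon(\mu_t,\mu_\star)=e^{-4t}\|m_0-m_\star\|^2+\int_t^\infty\|\dot X_s\|^2\,\dd s,\qquad
cL_t\le\int_t^\infty\|\dot X_s\|^2\,\dd s\le\frac{L_t}\varepsilon.
\]
It therefore suffices to prove the bounds for $L_t$.

(a) The matrices $\Sigma_t$ have the same rank as their limit, so their non-zero eigenvalues stay away from $0$. For large $t$, Lemma~\ref{lem:loj} with exponent $2$ and \eqref{eq:lyap} give $L\le C\|DX\|^2\le-C\dot L$. Hence $L$ decays exponentially.

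(b) The upper bound is Theorem~\ref{thm:limit} (a). For the lower bound, use $A\succeq0$ and $B\preceq\Sigma/(2\te)$ to get
\[
\dot M=4X^THX\succeq-\frac2\te M^2,\qquad\text{that is,}\qquad\frac{\dd}{\dd t}M^{-1}\preceq\frac2\te\,\id.
\]
Every non-zero eigenvalue of $\Sigma_t$ is thus at least $(\|M_0^{-1}\|_{\mathrm{op}}+2t/\te)^{-1}\ge c/t$. Since $r>k$, there is a unit vector $v\in\ran\Sigma_t\cap\ker\Sigma_\star$. Then $L_t^{1/2}\ge|\langle v,D_tv\rangle|=\langle v,\Sigma_tv\rangle\ge c/t$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:HL}.

\begin{remark}[Link with Monge maps]
Hardion and Lacombe conjectured that convergence is tied to the existence and uniqueness of a Monge map \cite[\S6]{HL}. For Gaussians, \eqref{eq:crit} holds if and only if there is exactly one optimal map from $\mu_0$ to $\mu_\star$ for the quadratic cost, up to null sets. (See \cite{YZ} for a general study of such maps.)

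Indeed, center the measures and write any coupling as $(X_0z,X_\star w)$, where $X_\star\in\bR^{d\times k}$ satisfies $X_\star X_\star^T=\Sigma_\star$, and $z,w$ are standard Gaussian vectors. By the singular value decomposition, we may choose the factors so that the only non-zero entries of $X_0^TX_\star$ are diagonal entries $\sigma_1,\dots,\sigma_s>0$. Then \eqref{eq:crit} means $s=k$. Since $\bE\langle X_0z,X_\star w\rangle=\sum_{i\le s}\sigma_i\bE[z_iw_i]$, the coupling is optimal exactly when $w_i=z_i$ almost surely for all $i\le s$. If $s=k$, this determines $w$ as a function of $z$. If $s<k$, changing the sign of $w_k$ turns any optimal map into a different one.
\end{remark}

\section{Conclusion and perspectives}

For Gaussian data, identity \eqref{eq:oja} reduces the long-time study of the Sinkhorn flow to that of a quartic polynomial, with no distinction between commuting and non-commuting covariances. Our constants depend on the data and on $\varepsilon$, and we have not tried to make them uniform as $\varepsilon\to0$. The argument uses that the entropic maps are affine, so it does not address convergence for non-Gaussian measures.

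\end{document}
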